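# Factorizations of natural embeddings into $L_1$: almost isometric preservation and exact exponents

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be an $n$-dimensional Hilbertian subspace of $L_1$ which is "natural" with constant $C$. Suppose its inclusion map factors through an $L_1$ space as $UW$, with $\|W\|\le1$, and put $D_0=(2^8C\|U\|)^2$. Figiel, Johnson and Schechtman, sharpening their work in [FJS1], proved in [FJS2, Corollary 12.A] that the identity of $\ell_1^k$ factors through $U$ with constant $5^{2D_0}$, for some $k\ge 5^{-2D_0}2^{n/(2D_0)}$.

In Theorem 4.A we show that $5^{2D_0}$ can be replaced by any number greater than $1$, with the exponent of $k$ still of order $n/(C\|U\|)^2$. With their bound on $k$ left unchanged, the constant can be taken to be $10$. Theorem 4.B does the same for the quotient version, Corollary 12.B of [FJS2], and replaces the square of the cotype constant there by its logarithm.

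For the two basic examples, Theorem 5 finds the exact exponent. Suppose that $\|U\|\le R$ and that the factorization constant is to be at most $1/\delta$, where $0<\delta<1<R$. For the span of $n$ independent Gaussian variables, the largest $k$ that can be guaranteed is
$$k=(1-\rho^2)^{-n/2+o(n)},\qquad \rho=\frac{1-\delta}{R-\delta}.$$
There is a similar formula for the Rademacher functions. For the $p$-stable embedding of $\ell_p^n$, which [FJS2] does not treat, we obtain an exponential lower bound whose rate has the right order as $\rho\to0$. The exact rate in that case is left open.

Theorem 9 concerns a contraction on a $C(K)$ space which is bounded below by $b$ on an arbitrary finite-dimensional subspace $E$. It determines, up to a factor of order $\dim E$ and a small change of parameters, how large an $\ell_\infty^k$ must be preserved. When $d(E,\ell_2^n)\le a$, Corollary 20 of [FJS2] gives a lower bound $A^{-(a/b)^2}$ on a $2$-isomorphic copy of $\ell_\infty^k$, with exponent of order $(b/a)^4n$. Our Corollary 10 gives the lower bound $b/2$ on an isometric copy, with exponent of order $(b/a)^2n$. Finally, Theorem 13 replaces $gl(Z)^{-4}$ in Theorem 21 of [FJS2] by the optimal power $gl(Z)^{-2}$.

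We know of no earlier improvement of these estimates. The closest later papers known to us are [Kr], which quantifies the infinite-dimensional theorem of Pełczyński on operators from $C(K)$, and [JPS].

Several ideas are borrowed. Proposition 1 is a finite form of the Kadec–Pełczyński dichotomy [KP], in the spirit of [R], and its selection step comes from [JS] and [FJS2, Lemmas 5 and 6]. Two devices in Proposition 6 also occur in [JPS]: splitting an operator on $L_1$ one basis vector at a time, and discarding the set where a dominating function is large. The extremal examples use Riesz products and Mehler's kernel, truncated to typical sets as in information theory [S].

## Preliminaries, a Rosenthal-type lemma with arbitrarily small loss

Scalars are real, $k$ is a positive integer, and $t^*=t/(t-1)$. We use the notation of [FJS2]. Thus
$$\gamma_T(\ell_1^k)=\inf\{\|A\|\|B\|:BTA=id_{\ell_1^k}\},$$
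which is nondecreasing in $k$. For $T:Z\to L_1(\mu)$, the number $C_{1,p}(T)$ is the infimum of $\|\phi^{-1}T:Z\to L_p(\phi\,d\mu)\|$ over probability densities $\phi$ whose support carries the range of $T$. The infimum is attained [M]. For a subspace $X\subset L_1$, $C_{1,p}(X)$ refers to the inclusion map.

**Proposition 1.** *Let $T:Z\to L_1(\mu)$ with $\|T\|\le R$, and let $0<\delta<\theta\le R$. For each $k$, at least one of the following holds.*

*(a) There are $z_1,\dots,z_k\in Ball(Z)$ and disjoint sets $F_1,\dots,F_k$ with*
$$\int_{F_i}|Tz_i|-\sum_{j\ne i}\int_{F_j}|Tz_i|>\delta\qquad(1\le i\le k).$$
*In this case $\gamma_T(\ell_1^k)\le1/\delta$.*

*(b) There is $h\ge0$ with $\|h\|_1\le 8kR^2/(\theta-\delta)$ such that every $Tz$, $z\in Ball(Z)$, can be written as $v+u$ with*
$$\|v\|_1\le\theta,\qquad \|u\|_1\le R-\theta,\qquad |u|\le h.$$

The proof rests on a lemma about the nonincreasing sequence
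$$d_m(T)=\sup\ \min_{i\le m}\int_{F_i}|Tz_i|,$$
where the supremum is over $z_1,\dots,z_m\in Ball(Z)$ and disjoint sets $F_1,\dots,F_m$.

**Lemma 2.** *If $d_m(T)<\theta$, there is $h\ge0$ with $\|h\|_1\le(m-1)\|T\|$ such that $\|(|Tz|-h)^+\|_1\le\theta$ for all $z\in Ball(Z)$.*

**Proof.** Fix $d$ with $d_m(T)<d<\theta$. For finite $S\subset Ball(Z)$ put
$$h_S=\max_{z\in S}|Tz|,\qquad \Phi(S)=\|h_S\|_1-d|S|,$$
with $h_\emptyset=0$. Call $S$ reduced if deleting any one element strictly decreases $\Phi$. Every finite set contains a reduced set on which $\Phi$ is at least as large.

If $S$ is reduced, the sets $F_z=[\,|Tz|>h_{S\setminus\{z\}}]$, $z\in S$, are disjoint, and
$$\int_{F_z}|Tz|\ge\|h_S\|_1-\|h_{S\setminus\{z\}}\|_1>d.$$
Hence $|S|<m$. In particular $\Phi$ is bounded above, and we may choose a reduced $S$ with $\Phi(S)\ge\sup\Phi-(\theta-d)$. For $z\in Ball(Z)\setminus S$,
$$\|(|Tz|-h_S)^+\|_1=\Phi(S\cup\{z\})-\Phi(S)+d\le\theta.$$
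So $h=h_S$ works. ∎

**Proof of Proposition 1.** Put $\eta=(\theta-\delta)/2$ and $m=\lfloor4kR/\eta\rfloor+1$.

Suppose $d_m(T)<\theta$, and take $h$ from Lemma 2. Given $z\in Ball(Z)$, let $u=c\,\mathrm{sgn}(Tz)\min(|Tz|,h)$, with $c\in[0,1]$ as large as the condition $\|u\|_1\le R-\theta$ permits. Let $v=Tz-u$. If $c=1$, then $\|v\|_1\le\theta$ by the lemma. If $c<1$, then $\|v\|_1=\|Tz\|_1-(R-\theta)\le\theta$. This gives (b).

Otherwise choose $z_i$ and disjoint $F_i$, $i\le m$, so that the numbers $a_{ij}=\int_{F_j}|Tz_i|$ satisfy $a_{ii}>\delta+\eta$. Their total is at most $mR$. By averaging, some set $J$ of $2k$ indices satisfies
$$\sum_{i,j\in J,\ i\ne j}a_{ij}\le\frac{2k(2k-1)R}{m-1}\le k\eta.$$
At least $k$ indices $i\in J$ therefore have $\sum_{j\in J\setminus\{i\}}a_{ij}\le\eta$. Relabelling $k$ of them gives the inequalities in (a).

Finally, put $Ae_i=z_i$ and $Bf=(\int_{F_j}f\,\mathrm{sgn}\,Tz_j)_{j\le k}$. Both maps are contractions, and $\|BTAx\|\ge\delta\|x\|$ on $\ell_1^k$. Hence $\gamma_T(\ell_1^k)\le1/\delta$. ∎

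Applying Lemma 2 at all scales gives the following form of the Rosenthal–Maurey factorization theorem ([R], [M]). We include the proof because we need the constants.

**Lemma 3.** *Let $\|T\|\le1$, $A\ge1$ and $q\ge2$. If $d_m(T)\le Am^{-1/q}$ for all $m$, then $C_{1,s^*}(T)\le5A^{q/s}$ for every $s\ge4q$.*

**Proof.** For $j\ge1$, Lemma 2 gives $h_j$ with $\|h_j\|_1\le(2^jA)^q$ and $\|(|Tz|-h_j)^+\|_1\le2^{-j}$ on $Ball(Z)$. Put $N_0=0$ and $N_j=2^j(2^jA)^q$, and choose a probability density $\phi\ge\sum_{j\ge1}h_j/N_j$.

For $z\in Ball(Z)$ we have $|Tz|=\sum_{j\ge0}f_j$, where
$$f_j=\min(|Tz|,N_{j+1}\phi)-\min(|Tz|,N_j\phi).$$
Since $\|f_j\|_1\le2^{-j}$ and $0\le f_j\le N_{j+1}\phi$,
$$\|f_j/\phi\|_{L_{s^*}(\phi\,d\mu)}\le2^{-j/s^*}N_{j+1}^{1/s}\le A^{q/s}2^{(1-j)/2}.$$
Summing over $j$ proves the lemma. ∎

## The $L_1$ results

Theorems 4 and 5 are the main results of the paper.

**Theorem 4.A.** *Let $X\subset L_1(\mu)$ have dimension $n$ and satisfy $C_{1,t}(X)\le C\sqrt t$ for all $t\ge2$. Suppose that the inclusion map of $X$ equals $UW$, where $W:X\to L_1(\lambda)$, $\|W\|\le1$ and $U:L_1(\lambda)\to L_1(\mu)$. Let $0<\varepsilon<1$ and $D=(200\,C\|U\|/\varepsilon^2)^2$. Then*
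$$\gamma_U(\ell_1^k)\le\frac1{1-\varepsilon}\qquad\text{for every }k\le D^{-1}e^{n/(2D)}.\tag{1}$$

For $\varepsilon=9/10$ we have $D<D_0$, which gives the comparison made in the introduction.

**Theorem 4.B.** *Let $X$ and $\varepsilon$ be as above, and let $Y^*$ have finite Rademacher cotype $q$ constant $C_q(Y^*)$. Suppose that $W:Y\to L_1(\lambda)$ and $U:L_1(\lambda)\to L_1(\mu)$ satisfy $\|W\|\le1$ and $UW(Ball(Y))\supset Ball(X)$. Then (1) holds with*
$$D=(2000\,C\|U\|/\varepsilon^2)^2\,q\log\big(eC_q(Y^*)\big).$$

Now let $X_n\subset L_1$ be spanned by independent variables $x_1,\dots,x_n$ with a common law $\nu$. Fix $0<\delta<1<R$. Let $k_n$ be the supremum of those $k$ such that $\gamma_U(\ell_1^k)\le1/\delta$ for *every* factorization $UW$ of the inclusion map of $X_n$ through an $L_1$ space with $\|W\|\le1$ and $\|U\|\le R$. Put
$$\rho=\frac{1-\delta}{R-\delta},\qquad H(r)=\frac{(1+r)\log(1+r)+(1-r)\log(1-r)}2.$$

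**Theorem 5.** *(i) For standard Gaussian variables, $\lim\frac1n\log k_n=-\frac12\log(1-\rho^2)$.*

*(ii) For Rademacher variables, $\lim\frac1n\log k_n=H(\rho)$.*

*(iii) For symmetric $p$-stable variables, $1<p<2$,*
$$\Big(\frac\rho4\Big)^{p^*}\le\liminf\frac{\log k_n}n\le\limsup\frac{\log k_n}n\le-\frac1p\log(1-\rho^{p^*}).$$

The limits in (i) and (ii) are asymptotic to $\rho^2/2$ as $\rho\to0$. So the power of $\|U\|$ in Theorem 4.A is optimal, and no exponential estimate holds with $\varepsilon=0$. We do not claim that the power of $\varepsilon$ in $D$ is optimal.

All the lower bounds come from the next proposition, which takes the place of Theorem 11 of [FJS2]. It uses the fact that the *domain* of $U$ is an $L_1$ space. This lets us avoid the finite rank approximation that causes the exponential loss in [FJS2].

We write $\langle u,f\rangle=\int uf\,d\mu$, and $\mathbb E$ denotes expectation on an auxiliary probability space $\mathbb P$. An integrable random vector $\xi$ in $L_1(\lambda)$ is also viewed as a function $\omega\mapsto\xi(\omega)$ in $L_1(\lambda;L_1(\mathbb P))$.

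**Proposition 6.** *Let $\mu$ be a probability measure and let $U:L_1(\lambda)\to L_1(\mu)$ have norm at most $R$. Let $0<\delta<\theta<R$ and $0<\alpha<1$, and suppose $\gamma_U(\ell_1^k)>1/\delta$. Put*
$$M=\frac{8kR^2}{\alpha(\theta-\delta)},\qquad \mathcal U=\{u:\|u\|_1\le R-\theta,\ \|u\|_\infty\le M\}.$$
*Then there is a set $A$ with $\mu(A)\le\alpha$ such that*
$$\mathbb E\int_{A^c}\psi\,U\xi\,d\mu\le\theta\,\mathbb E\|\xi\|_1+\int\sup_{u\in\mathcal U}\big|\mathbb E[\xi(\omega)\langle u,\psi\rangle]\big|\,d\lambda(\omega)\tag{2}$$
*for every integrable random vector $\xi$ in $L_1(\lambda)$ and every jointly measurable random function $\psi$ with $|\psi|\le1$.*

**Proof.** Alternative (b) of Proposition 1 holds. Let $A=[h>M]$, so that $\mu(A)\le\alpha$.

The formula $Q(w)=\sup_{u\in\mathcal U}|\mathbb E[w\langle u,\psi\rangle]|$ defines a continuous seminorm on $L_1(\mathbb P)$. Both sides of (2) are therefore continuous in $\xi$. So we may assume that $\xi=\sum_l w_le_l$ is a finite sum, where $w_l\in L_1(\mathbb P)$ and the $e_l$ are normalized indicators of disjoint sets.

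Write $Ue_l=v_l+u_l$ as in (b). Then $1_{A^c}u_l\in\mathcal U$, so the left side of (2) is at most $\sum_l\big(\theta\,\mathbb E|w_l|+Q(w_l)\big)$. This sum equals the right side. ∎

Below, $g$ is a standard Gaussian vector in $\mathbb R^n$, $|a|$ is the Euclidean norm, $\kappa=\sqrt{2/\pi}$, and $x_a=\sum a_ix_i$. We use two classical facts.

- Lewis [L]: every $n$-dimensional subspace of $L_1(\mu)$ has a basis $(x_i)$ with $\int x_ix_jF^{-1}d\mu=\delta_{ij}/n$, where $F=(\sum x_i^2)^{1/2}$. Then $\int F\,d\mu=1$, and the Cauchy–Schwarz inequality gives $\|x_a\|_1\le|a|/\sqrt n$. Also $\mathbb E\|x_g\|_1=\kappa$ and $\mathbb E\|x_g\|_1^2\le1$.
- Maurey–Pisier [P, Theorem 2.2]: if $G:\mathbb R^n\to\mathbb R$ is Lipschitz and $\mathbb EG(g)=0$, then $(\mathbb E|G(g)|^s)^{1/s}\le2\sqrt s\,\mathrm{Lip}(G)$ for $s\ge2$.

**Proof of Theorems 4.A and 4.B.** Put $R=\|U\|\ge1$ and $t=n/D$. Since $C\ge2^{-1/2}$, assertion (1) is empty if $t<2$. Assume $t\ge2$ and put $B=C\sqrt t\ge1$.

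Composing $U$ with a restriction and a change of density cannot increase $\|U\|$ or decrease $\gamma_U$. So we may assume that $\mu$ is a probability measure and that $\|x\|_t\le B\|x\|_1$ on $X$. Let $(x_i)$ be a Lewis basis of $X$.

Put $\Lambda=\sqrt2$ in case A and $\Lambda=14\big(q\log(eC_q(Y^*))\big)^{1/2}$ in case B. We first find $s\ge2$ and a random vector $\xi$ in $L_1(\lambda)$ such that
$$\mathbb E\|\xi\|_1\le\kappa,\qquad \mathbb E\|U\xi-x_g\|_1\le\frac{\kappa\varepsilon}8,\qquad \sqrt s\int\big(\mathbb E|\xi(\omega)|^{s^*}\big)^{1/s^*}d\lambda\le\Lambda.\tag{3}$$

In case A take $s=2$ and $\xi=Wx_g$. Each $\xi(\omega)$ is Gaussian, so the integral in (3) equals $\kappa^{-1}\mathbb E\|\xi\|_1\le1$.

In case B, consider $z_1,\dots,z_m\in Ball(Y)$ and disjoint sets $F_i$. The vectors $W^*(1_{F_i}\mathrm{sgn}\,Wz_i)$ have norm at least $\int_{F_i}|Wz_i|$, and all their signed sums have norm at most $1$. Thus $d_m(W)\le C_q(Y^*)m^{-1/q}$. With $s=4q\log(eC_q(Y^*))$, Lemma 3 gives a probability density $\phi$ such that
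$$\|\phi^{-1}W:Y\to L_{s^*}(\phi\,d\lambda)\|\le5e^{1/4}<7.$$
Let $\tilde x$ be the conditional expectation of $x_g$ on a finite partition, fine enough that $\mathbb E\|\tilde x-x_g\|_1\le\kappa\varepsilon/8$. Lift its finitely many values to obtain a random vector $y$ in $Y$ with $UWy=\tilde x$ and $\|y\|\le\|\tilde x\|_1$. Put $\xi=Wy$. The first two parts of (3) are clear. The third follows from Jensen's inequality:
$$\int\big(\mathbb E|\xi|^{s^*}\big)^{1/s^*}d\lambda\le\Big(\mathbb E\|\xi/\phi\|_{L_{s^*}(\phi\,d\lambda)}^{s^*}\Big)^{1/s^*}\le7\big(\mathbb E\|x_g\|_1^2\big)^{1/2}\le7.$$

Now suppose $\gamma_U(\ell_1^k)>1/(1-\varepsilon)$. Let $\chi(y)=\max(-1,\min(1,y))$ and $\tau=\kappa\varepsilon/2$. Apply Proposition 6 with
$$\delta=1-\varepsilon,\qquad\theta=1-\frac\varepsilon2,\qquad\alpha=\Big(\frac\varepsilon{8B}\Big)^2,\qquad\psi=\chi(x_g/\tau).$$
For real $y$ we have $y\chi(y/\tau)\ge|y|-\tau/4$. For $x\in X$ we have $\int_A|x|\le\sqrt\alpha\,\|x\|_2\le\varepsilon\|x\|_1/8$. By (3), the left side of (2) is therefore at least $\kappa(1-3\varepsilon/8)$. So the last integral in (2) is at least $\kappa\varepsilon/8$.

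To bound that integral from above, fix $u\in\mathcal U$ and note that $\|u\|_{t^*}\le R(M/R)^{1/t}$. The function $G_u(a)=\langle u,\chi(x_a/\tau)\rangle$ is odd, and
$$|G_u(a)-G_u(a')|\le\tau^{-1}\|u\|_{t^*}\|x_{a-a'}\|_t\le\frac{RB}{\tau\sqrt n}\Big(\frac MR\Big)^{1/t}|a-a'|.$$
Since $\langle u,\psi\rangle=G_u(g)$, Hölder's inequality, the Maurey–Pisier inequality and (3) give
$$\frac{\kappa\varepsilon}8\le\frac{2\Lambda RB}{\tau\sqrt n}\Big(\frac MR\Big)^{1/t}.$$
As $\sqrt n/B=\sqrt D/C$, the choice of $D$ yields, in both cases,
$$\Big(\frac MR\Big)^{1/t}\ge\frac{\varepsilon^2\sqrt D}{16\pi\Lambda RC}>e.$$
On the other hand, $M/R=2^{10}kRC^2t/\varepsilon^3<kDt$. Hence $k>e^t/(Dt)\ge D^{-1}e^{t/2}$, which proves (1). ∎

Theorem 5 requires two more lemmas. The first is of the type of Rosenthal's inequality and gives the lower bound in (iii). The second gives all the upper bounds.

**Lemma 7.** *Let $\sigma_1,\dots,\sigma_n$ be independent symmetric signs under $\mu$. Let $N\ge2$ and $t=\log(2N)$, and let $b_1,\dots,b_n$ be independent $\{0,1\}$-valued variables with mean $1/t$. If $\|u\|_1\le1$ and $\|u\|_\infty\le N$, then for all $a\in\mathbb R^n$,*
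$$\Big|\Big\langle u,\sum a_i\sigma_i\Big\rangle\Big|\le\frac{5t}2\,\mathbb E\Big(\sum b_ia_i^2\Big)^{1/2}.$$

**Proof.** We may assume that all $a_i$ are nonzero. Put $S=\sum b_ia_i^2$, $S_i=S-b_ia_i^2$ and $m=\mathbb E\sqrt S$. By independence and Jensen's inequality,
$$m=\frac1t\sum a_i^2\,\mathbb E(a_i^2+S_i)^{-1/2}\ge\frac1t\sum a_i^2\,\mathbb E\frac1{|a_i|+\sqrt{S_i}}\ge\frac1t\sum\frac{a_i^2}{|a_i|+m}.$$
Since $\log\cosh y\le\min(|y|,y^2/2)\le\frac{3y^2}{2(1+|y|)}$, it follows that $\sum\log\cosh(a_i/m)\le3t/2$.

Let $f=\sum a_i\sigma_i$ and choose a probability density $\phi$ with $|u|\le\phi\le N$. Then
$$\exp\Big(\frac1m\int|f|\phi\,d\mu\Big)\le N\int e^{|f|/m}d\mu\le2Ne^{3t/2}=e^{5t/2}.\qquad∎$$

**Lemma 8.** *Let $\nu$ be one of the laws in Theorem 5, and let $\rho<r<1$. Suppose a pair $(\zeta_0,\zeta_1)$ has both marginals equal to $\nu$, has density $\Gamma$ with respect to $\nu\otimes\nu$, and satisfies $\mathbb E(\zeta_0\mid\zeta_1)=r\zeta_1$. If $\log\Gamma(\zeta_0,\zeta_1)$ is integrable with mean $I$, then $\limsup\frac1n\log k_n\le I$.*

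**Proof.** Realize the $x_i$ as the coordinate functions in $L_1(\nu^n)$. Put
$$\Gamma_n(y,z)=\prod_i\Gamma(y_i,z_i),\qquad Pf(z)=\int f(y)\Gamma_n(y,z)\,d\nu^n(y).$$
Then $\|P\|=1$ on $L_1(\nu^n)$, and $Px=rx$ for $x\in X_n$.

Fix $I'>I$ and put $N=e^{nI'}$ and $\Omega=[\Gamma_n>N]$. By the law of large numbers, $\beta_n=\iint_\Omega\Gamma_n\,d\nu^nd\nu^n\to0$. Let
$$S=\Big\{y:\int1_\Omega(y,z)\Gamma_n(y,z)\,d\nu^n(z)\le\sqrt{\beta_n}\Big\},$$
so that $\nu^n(S^c)\le\sqrt{\beta_n}$. The unit balls of the $X_n$ are uniformly integrable, uniformly in $n$, by stability or by Khintchine's inequality. Hence
$$\sup\{\|1_{S^c}x\|_1:x\in Ball(X_n)\}\to0.\tag{4}$$

Since $r>\rho$, there is $0<\delta'<\delta$ with $c=\delta'+(R-\delta')r>1$. Let $Z=L_1(\nu^n)\oplus_1L_1(\nu^n)$, and define $W:X_n\to Z$ and $U:Z\to L_1(\nu^n)$ by
$$Wx=\frac1c\Big(x,\ \frac{R-\delta'}{\delta'}P(1_{S^c}x)\Big),\qquad U(f,f')=\delta'(f+f')+(R-\delta')P(1_Sf).$$
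Then $UWx=x$ and $\|U\|\le R$. By (4), $\|W\|\le1$ for large $n$.

Splitting the kernel of $P$ along $\Omega$ writes each element of $U(Ball(Z))$ as $v+u$, where
$$\|v\|_1\le\delta'+R\sqrt{\beta_n},\qquad \|u\|_1\le R,\qquad\|u\|_\infty\le RN.$$
In particular $\|u\|_2\le R\sqrt N$. So for any $z_1,\dots,z_k\in Ball(Z)$,
$$\mathop{\rm Average}_{\pm}\Big\|\sum\pm Uz_i\Big\|_1\le(\delta'+R\sqrt{\beta_n})k+R\sqrt{Nk}.$$
If $\gamma_U(\ell_1^k)\le1/\delta$, the supremum of the left side over the $z_i$ is at least $\delta k$. For large $n$ this forces $k\le4R^2N/(\delta-\delta')^2$. Now let $I'\downarrow I$. ∎

**Proof of Theorem 5.** *Upper bounds.* Fix $\rho<r<1$. For Rademacher variables take $\Gamma(y,z)=1+ryz$ in Lemma 8. Then $I=H(r)$.

For the $p$-stable law, $1<p\le2$, let $\zeta_0,\zeta'$ be independent with law $\nu$, and put
$$s=r^{1/(p-1)},\qquad s'=(1-s^p)^{1/p},\qquad\zeta_1=s\zeta_0+s'\zeta'.$$
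Then $\zeta_1$ has law $\nu$. If $\varphi(y)=e^{-c|y|^p}$ is the characteristic function of $\nu$, then
$$\mathbb E\,\zeta_0e^{iy\zeta_1}=-i\varphi'(sy)\varphi(s'y)=-is^{p-1}\varphi'(y)=r\,\mathbb E\,\zeta_1e^{iy\zeta_1}.$$
Thus $\mathbb E(\zeta_0\mid\zeta_1)=r\zeta_1$. The density $f$ of $\nu$ is positive and bounded and has a finite first moment, so $\log f\in L_1(\nu)$. Since $\Gamma(\zeta_0,\zeta_1)=f(\zeta')/(s'f(\zeta_1))$,
$$I=-\log s'=-\tfrac1p\log(1-r^{p^*}).$$
Letting $r\downarrow\rho$ gives the three upper bounds.

*Lower bounds in (i) and (ii).* Take $k=k_n+1$ and an admissible factorization with $\gamma_U(\ell_1^k)>1/\delta$. Change density by the normalization of $(\sum x_i^2)^{1/2}$ and rescale the basis. The length and direction of a Gaussian vector are independent, so $(x_1,\dots,x_n)$ becomes uniform on the unit sphere in case (i). In case (ii) it becomes uniform on $\{\pm n^{-1/2}\}^n$.

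For $n\ge2$, $|a|=1$ and $0<r<1$ we then have $|x_a|\le1$ and
$$\mu[\,|x_a|>r]\le P_n(r):=\begin{cases}(1-r^2)^{(n-1)/2}&\text{in case (i)},\\ 2e^{-nH(r)}&\text{in case (ii)}.\end{cases}\tag{5}$$
For the first estimate, $1-x_a^2$ has density proportional to $y^{(n-3)/2}(1-y)^{-1/2}$, and one substitutes $y=(1-r^2)y'$. For the second, concavity of $y\mapsto\log\cosh\sqrt y$ gives $\int e^{nyx_a}d\mu\le(\cosh y)^n$, and $\sup_y(ry-\log\cosh y)=H(r)$.

Apply (2) with $\xi=Wx_g$ and $\psi=\mathrm{sgn}\,x_g$, and write $w(\omega)=(Wx_i(\omega))_{i\le n}$. The left side of (2) is $\kappa\mu(A^c)$. Moreover
$$\kappa\int|w|\,d\lambda=\mathbb E\|\xi\|_1\le\kappa,\qquad \mathbb E[\xi(\omega)\psi]=\kappa\,x_{w(\omega)}.$$
By (5), $|\langle u,x_a\rangle|\le(R-\theta)r+MP_n(r)$ for $u\in\mathcal U$ and $|a|=1$. So (2) gives
$$1-\alpha\le\theta+(R-\theta)r+MP_n(r).$$
If $r<\rho$, we can fix $\theta>\delta$ and $\alpha>0$, independent of $n$, with $\alpha+\theta+(R-\theta)r<1$. Then $k\ge c/P_n(r)$, with $c>0$ independent of $n$. Let $n\to\infty$ and then $r\uparrow\rho$.

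*Lower bound in (iii).* Take $k$ and the factorization as before. Normalize so that $\|x_a\|_1=\|a\|_p$, and put $\sigma_i=\mathrm{sgn}\,x_i$ and $w_i=Wx_i$. Apply (2) with $(\xi,\psi)=(w_i,\sigma_i)$ for a uniformly random index $i$. Then $\mathbb E\|\xi\|_1\le1$. The left side of (2) is at least $1-\beta(\alpha)$, where $\beta$ depends only on $\nu$ and $\beta(\alpha)\to0$ as $\alpha\to0$.

Use Lemma 7 with $N=M/(R-\theta)\ge8$ and $t=\log(2N)$. Since $\|W\|\le1$ and $\mathbb E|g_i|^p\le1$,
$$\mathbb E\int\Big(\sum b_iw_i^2\Big)^{1/2}d\lambda=\frac1\kappa\,\mathbb E\Big\|\sum b_ig_iw_i\Big\|_1\le\frac1\kappa\,\mathbb E\Big(\sum b_i|g_i|^p\Big)^{1/p}\le\frac1\kappa\Big(\frac nt\Big)^{1/p}.$$
Hence
$$1-\beta(\alpha)\le\theta+(R-\theta)\frac{5t}{2\kappa n}\Big(\frac nt\Big)^{1/p}\le\theta+4(R-\theta)\Big(\frac tn\Big)^{1/p^*}.$$
For fixed $\alpha$ and $\theta$ we have $t=\log k+O(1)$. Let $n\to\infty$, and then $\alpha\to0$ and $\theta\downarrow\delta$. ∎

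## The $C(K)$ results

Say that $U:C(K)\to Y$ *$\delta$-preserves $\ell_\infty^k$* if $\|Uf\|\ge\delta\|f\|$ on the span of some $k$ nonzero, disjointly supported functions. This span is isometric to $\ell_\infty^k$, and by injectivity $\gamma_U(\ell_\infty^k)\le1/\delta$.

For a finite-dimensional space $E$ and $0<r<1$, let $N_E(r)$ be the least $N$ for which there is $J:E\to\ell_\infty^N$ with $r\|f\|\le\|Jf\|\le\|f\|$.

**Theorem 9.** *Let $E\subset C(K)$ have dimension $n$. Let $0<b\le1$ and $\delta,r\in(0,1)$, and put $\eta=b-\delta-(1-\delta)r$. Consider operators $U$ on $C(K)$ with $\|U\|\le1$ and $\|Uf\|\ge b\|f\|$ for $f\in E$.*

*(i) If $\eta>0$, every such $U$ $\delta$-preserves $\ell_\infty^k$ for all*
$$k<\frac{\eta^2N_E(r)}{73\,n\log(7/\eta)}.$$

*(ii) If $\eta<0$, some such $U$ is not bounded below by $\delta$ on any subspace of dimension greater than $N_E(r)$.*

**Corollary 10.** *If, in Theorem 9(i), $n\ge2$ and $d(E,\ell_2^n)\le a$, then $U$ $\delta$-preserves $\ell_\infty^k$ for all*
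$$k<\frac{\eta^2}{72}\Big(1-\frac{r^2}{a^2}\Big)^{-(n-1)/2}.$$
*In particular, $U$ $(b/2)$-preserves $\ell_\infty^k$ for all $k\le2^{-11}b^2\exp\big((n-1)b^2/(32a^2)\big)$.*

Covering the sphere by caps gives $N_{\ell_2^n}(r)=(1-r^2)^{-n/2+o(n)}$ [W]. So for $a=1$ and $\delta<b<1$, the best possible exponential rate is exactly $-\frac12\log(1-r_0^2)$, where $r_0=(b-\delta)/(1-\delta)$.

The next statement should be compared with Theorem 16 of [FJS2]. For $t\ge2$ it reduces the factorization constant $5^{n/(t-1)}$ obtained there to at most $\sqrt{1+n/t}$.

**Proposition 11.** *Let $U:C(K)\to Y$ with $\|U\|\le1$, let $E\subset C(K)$ have dimension $n$, and let $t\ge2$. Suppose $\pi_t(U|_E)=c>0$, and put $\delta=c/\big(8\sqrt{e(1+n/t)}\big)$. Then $U$ $\delta$-preserves $\ell_\infty^k$ for all $k<\frac\delta8(c/2)^t$.*

These statements follow from the dual form of Proposition 1.

**Lemma 12.** *Let $U:C(K)\to Y$ with $\|U\|\le1$, and let $0<\delta<\theta\le1$. Suppose $U$ does not $\delta$-preserve $\ell_\infty^k$. Then there is a positive measure $h$ on $K$, of mass at most $8k/(\theta-\delta)$, such that for all $f\in C(K)$, $r\ge0$ and $t\ge1$,*
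$$\|Uf\|\le\theta\|f\|+\min\Big\{(1-\theta)r+\int_{[|f|>r]}|f|\,dh,\ \ \|f\|_{L_t(h)}\Big\}.$$

**Proof.** Apply Proposition 1 with $R=1$ to $U^*$, whose range lies in the $L_1$ space $C(K)^*$.

Suppose (a) holds for the measures $m_i=U^*z_i$. They lie in $L_1(\lambda)$, where $\lambda=\sum|m_i|$, so the $F_i$ may be taken to be disjoint Borel subsets of $K$. By regularity and Urysohn's lemma, there are disjointly supported $f_j\in Ball(C(K))$ arbitrarily close in $L_1(\lambda)$ to $1_{F_j}\mathrm{sgn}(dm_j/d\lambda)$. We can thus arrange that
$$m_i(f_i)-\sum_{j\ne i}|m_i(f_j)|>\delta\qquad(1\le i\le k).$$
Testing $U\sum a_jf_j$ against the $z_i$ for which $|a_i|$ is largest gives $\|U\sum a_jf_j\|\ge\delta\max|a_j|$. This contradicts the hypothesis.

So (b) holds. For a measure $u$ with $\|u\|\le1-\theta$ and $|u|\le h$, the integral $\int|f|\,d|u|$ is bounded by each term of the minimum. ∎

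**Proof of Theorem 9.** (i) Suppose $U$ does not $\delta$-preserve $\ell_\infty^k$. Apply Lemma 12 with $\theta=\delta+\eta/3$, and put $r'=r+\eta/3$. Since $\theta+(1-\theta)r'\le b-\eta/3$, every norm-one $f\in E$ satisfies $h[\,|f|>r']\ge\eta/3$. The probability measure $\bar h=h/h(K)$ therefore satisfies
$$\bar h[\,|f|>r'\|f\|\,]\ge\frac{\eta^2}{72k}\qquad(0\ne f\in E).\tag{6}$$

Take an $\eta/3$-net of at most $(7/\eta)^n$ points in the unit sphere of $E$. Choose $N=\lfloor73kn\eta^{-2}\log(7/\eta)\rfloor$ independent points of $K$ with law $\bar h$. Since $(7/\eta)^n\exp(-N\eta^2/(72k))<1$, with positive probability each function in the net has modulus greater than $r'$ at one of these points. Evaluation at the points then shows that $N_E(r)\le N$, which proves (i).

(ii) Choose $0<\delta'<\delta$ with $\delta'+(1-\delta')r\ge b$. Let $N=N_E(r)$ and extend the corresponding $J$ to a contraction $\tilde J:C(K)\to\ell_\infty^N$. The operator
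$$Uf=\big(\delta'f,(1-\delta')\tilde Jf\big)\in C(K)\oplus_1\ell_\infty^N$$
satisfies the hypotheses. Every subspace of dimension greater than $N$ contains a nonzero $f\in\ker\tilde J$, and $\|Uf\|=\delta'\|f\|$ for such $f$. ∎

**Proof of Corollary 10.** Suppose $U$ does not $\delta$-preserve $\ell_\infty^k$, so that (6) holds. Choose a Euclidean norm on $E$ with $\|f\|_2/a\le\|f\|\le\|f\|_2$. Point evaluations have Euclidean norm at most $1$. Averaging (6) over the Euclidean sphere and using case (i) of (5) gives
$$\frac{\eta^2}{72k}\le\Big(1-\frac{r^2}{a^2}\Big)^{(n-1)/2}.$$
For the last assertion take $\delta=b/2$ and $r=b/4$, so that $\eta\ge b/4$. ∎

**Proof of Proposition 11.** Latała and Nayar [LN] proved that $\pi_t(id_E)\le2\sqrt{e(1+n/t)}$ for every $n$-dimensional $E$ and every $t\ge2$. In particular $\delta\le1/4$. If $U$ does not $\delta$-preserve $\ell_\infty^k$, Lemma 12 with $\theta=2\delta$ gives
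$$c\le2\delta\,\pi_t(id_E)+h(K)^{1/t}\le\frac c2+\Big(\frac{8k}\delta\Big)^{1/t}.$$
Hence $k\ge\frac\delta8(c/2)^t$. ∎

## Superspaces with small Gordon–Lewis constant

Write $gl(Z)$ for the Gordon–Lewis constant of $Z$, which is at most its unconditional basis constant. We use the following facts from [FJS2, Lemma 22 and the proof of Lemma 23]. There is an absolute constant $B$ and, for each $m\ge2$, an $m$-dimensional space $G_m$ with an operator $v:\ell_2^n\to G_m$, $n=\lfloor m/2\rfloor$, such that $\|ve\|\ge\|e\|$ for all $e$ and $\pi_1(v^*)\le B$. Consequently, whenever $Z\supset G_m$, the map $v:\ell_2^n\to Z^{**}$ factors through a $C(K)$ space as $UV$, with $\|V\|\le1$ and $\|U\|\le2B\,gl(Z)$.

**Theorem 13.** *There is an absolute constant $c>0$ with the following property. If $Z$ contains $G_m$ isometrically and $0<\varepsilon\le1$, then for every*
$$k\le\exp\big(c\,\varepsilon\,m\,gl(Z)^{-2}\big)$$
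*the space $Z$ has a subspace $Z_1$ with $d(Z_1,\ell_\infty^k)<1+\varepsilon$.*

No choice of the spaces $G_m$ allows a power of $gl(Z)$ smaller than $2$. Indeed, $Z=G_m$ has $gl(Z)\le\sqrt m$ and forces $k\le m$.

**Proof.** We combine Lemma 3 with the blocking argument of James [J] and Maurey–Pisier [MP]. Let
$$\beta_l=\sup\Big\{\min_{i\le l}\|z_i\|:\ z_i\in Z,\ \max_\pm\Big\|\sum_{i\le l}\pm z_i\Big\|\le1\Big\}.$$
This sequence is nonincreasing, and by local reflexivity it is the same for $Z^{**}$. It is also submultiplicative. To see this, divide $jl$ admissible vectors of norm at least $\beta$ into $j$ blocks of length $l$. Each block has a signed sum of norm at least $\beta/\beta_l$, and these $j$ sums are admissible. So $\beta\le\beta_j\beta_l$.

Suppose that $Z$ has no subspace of the required kind for some $k\ge2$. Admissible vectors of norm at least $\beta$ satisfy
$$(2\beta-1)\max|a_i|\le\Big\|\sum a_iz_i\Big\|\le\max|a_i|,$$
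so $\beta_k\le1-\varepsilon/4$. By submultiplicativity, $\beta_l\le2l^{-1/q}$ for all $l$, where $q=4\varepsilon^{-1}\log k>2$.

Let $U$ be the operator described before the theorem. Approximation by disjointly supported continuous functions, as in Lemma 12, shows that $d_l(U^*)\le\beta_l\|U\|$. With $s=4q$, Hölder's inequality and Lemma 3 give
$$\pi_s(U)\le C_{1,s^*}(U^*)\le6\|U\|.$$
By the standard estimate $\pi_s(id_{\ell_2^n})\ge\sqrt{n/s}$,
$$\sqrt{n/s}\le\pi_s(v)\le\pi_s(U)\le12B\,gl(Z).$$
Thus $\log k\ge\varepsilon n/(48B\,gl(Z))^2$. Since $n\ge m/3$, the theorem follows. ∎

## References

[FJS1] T. Figiel, W. B. Johnson and G. Schechtman, *Factorizations of natural embeddings of $\ell_p^n$ into $L_r$, I*, **Studia Math. 89** (1988), 79–103.

[FJS2] T. Figiel, W. B. Johnson and G. Schechtman, *Factorizations of natural embeddings of $\ell_p^n$ into $L_r$, II*, **Pacific J. Math. 150** (1991), no. 2; arXiv:math/9201202.

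[J] R. C. James, *Uniformly non-square Banach spaces*, **Ann. of Math. 80** (1964), 542–550.

[JPS] W. B. Johnson, G. Pisier and G. Schechtman, *Ideals in $L(L_1)$*, arXiv:1811.06571.

[JS] W. B. Johnson and G. Schechtman, *On subspaces of $L_1$ with maximal distances to Euclidean space*, **Proc. Research Workshop on Banach Space Theory**, Univ. of Iowa (1981), 83–96.

[KP] M. I. Kadec and A. Pełczyński, *Bases, lacunary sequences and complemented subspaces in the spaces $L_p$*, **Studia Math. 21** (1962), 161–176.

[Kr] H. Krulišová, *Quantification of Pełczyński's property (V)*, arXiv:1509.06610.

[L] D. R. Lewis, *Finite dimensional subspaces of $L_p$*, **Studia Math. 63** (1978), 207–212.

[LN] R. Latała and P. Nayar, *Hadamard products and moments of random vectors*, arXiv:1907.09812.

[M] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L_p$*, **Astérisque 11** (1974).

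[MP] B. Maurey and G. Pisier, *Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach*, **Studia Math. 58** (1976), 45–90.

[P] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, **Lecture Notes in Math. 1206** (1986), 167–241.

[R] H. P. Rosenthal, *On subspaces of $L^p$*, **Ann. of Math. 97** (1973), 344–373.

[S] C. E. Shannon, *Coding theorems for a discrete source with a fidelity criterion*, **IRE Nat. Conv. Rec. 7** (1959), part 4, 142–163.

[W] A. D. Wyner, *Random packings and coverings of the unit $n$-sphere*, **Bell System Tech. J. 46** (1967), 2111–2118.
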